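\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\dx}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\L}{\mathcal{L}_{\eps,\alpha}}
\newcommand{\LDR}{\mathcal{L}^{\mathsf{DR}}_{\eps,\alpha}}
\newcommand{\Lsc}{\mathcal{L}^{\mathsf{sc}}_{h}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
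\newcommand{\sG}{\mathsf{G}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\moy}[1]{\langle #1\rangle_{\T}}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}

\title[An exact effective potential]{An exact effective potential for the Schr\"odinger operator on the line with spreading and oscillating potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Duch\^ene and Raymond approximated the negative eigenvalues of $D_x^2+q(\eps^\alpha x,x/\eps)$ by those of a non-oscillating Schr\"odinger operator, with an error $\O(\eps^{\min\{4,4(1+\alpha)\}})$. We show that, for $q$ smooth in the slow variable, the error can be removed altogether. For every $\alpha>-1$ there is a non-oscillating potential, with a complete asymptotic expansion, which has exactly the same negative eigenvalues. At the semiclassical endpoint $\alpha=+\infty$, this remains true for a single well when zero lies below the top of the first Bloch band, and a spectral gap below zero can rule out any effective potential.
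\end{abstract}

\maketitle
\tableofcontents

\section{The problem}

\subsection{Context and motivation}
Let $q(X,y)$ be a real function which decays as $|X|\to\infty$, and which is $1$-periodic with zero mean in $y$. This paper deals with the negative eigenvalues, as $\eps\to0$, of
\begin{equation}\label{eq.L}
\L:=D_x^2+q(\eps^\alpha x,x/\eps)\quad\text{on }L^2(\R),\qquad D_x=-i\partial_x,\quad\alpha>-1.
\end{equation}
The condition $\alpha>-1$ says that the envelope varies more slowly than the oscillations. A dilation turns \eqref{eq.L} into $h^\beta D_X^2+q(X,X/h)$, with $h=\eps^{1+\alpha}$ and $\beta=\frac{2\alpha}{1+\alpha}<2$. The endpoint $\alpha=+\infty$ of the family is therefore
\begin{equation}\label{eq.Lsc}
\Lsc:=h^2D_X^2+q(X,X/h).
\end{equation}

Write $\T=\R/\Z$ and $\moy{f}=\int_\T f\,\dx y$. Let $Q$ be the solution of $\partial_y^2Q=q$ with $\moy{Q}=0$, and set
\[V_0=-\moy{(\partial_yQ)^2},\quad V_1=2\moy{\partial_XQ\,\partial_yQ},\quad \LDR=D_x^2+\eps^2V_0(\eps^\alpha x)+\eps^{3+\alpha}V_1(\eps^\alpha x).\]
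We denote by $\lambda_n(\mathcal H)$ the minimum of $0$ and of the $n$-th min-max value of $\mathcal H$. For a potential vanishing at infinity, this is the $n$-th negative eigenvalue if it exists, and $0$ otherwise. The main theorem of Duch\^ene and Raymond \cite{DR} states that
\begin{equation}\label{eq.DR}
\sup_n|\lambda_n(\L)-\lambda_n(\LDR)|\le C\eps^{\min\{4,4(1+\alpha)\}}
\end{equation}
when $q\in W^{5,\infty}(\R;L^\infty(\T))$ and $\langle X\rangle V_0'$, $\langle X\rangle V_1'$ are bounded, where $\langle X\rangle=(1+X^2)^{1/2}$. It separates the low-lying eigenvalues only for $0<\alpha<3$. Three questions are left open in \cite{DR}.
\begin{enumerate}[\rm i.]
\item How accurate can an effective potential be? The normal form of \cite{DR} can be pushed to any order, but the estimate does not improve.
\item Do the eigenvalues have complete expansions for all $\alpha$? This is proved there for $\alpha=2$, by a method limited to a countable set of values.
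\item Can the endpoint \eqref{eq.Lsc} be described by an effective potential?
\end{enumerate}

\subsection{Results}

\subsubsection{An exact effective Hamiltonian}

\begin{notation}
For $r\in\R$, $S^r$ is the space of smooth functions $f$ on $\R$, possibly with values in a Banach space, such that the seminorms $\sup_X\langle X\rangle^{k-r}\|\partial_X^kf(X)\|$, $k\geq0$, are finite. A bound ``in $S^r$'' is a bound on each of these seminorms.
\end{notation}

Except in Proposition~\ref{prop.rough}, we make the following assumption. It requires no regularity in $y$, and allows infinitely many negative eigenvalues.

\begin{assumption}\label{ass}
The function $q$ is real and $\moy{q}=0$. For some $\sigma>0$, the map $X\mapsto q(X,\cdot)\in L^\infty(\T)$ belongs to $S^{-\sigma}$.\footnote{For $f\in C(\R;L^\infty(\T))$, the function $f(ht,t)$ is defined by approximating $f$ locally uniformly by step functions of $X$.}
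\end{assumption}

\begin{theorem}\label{th.main}
There exist real functions $V_{j,k}\in S^{-2\sigma}$, $j,k\ge0$, depending only on $q$, with
\[V_{0,0}=V_0,\qquad V_{0,1}=V_1,\qquad V_{1,0}=\moy{qQ^2},\]
such that the following holds. For every $\alpha>-1$ and every sufficiently small $\eps>0$, there is a real function $\cV_\eps\in S^{-2\sigma}$ such that
\begin{equation}\label{eq.exact}
\lambda_n(\L)=\lambda_n\big(D_x^2+\eps^2\cV_\eps(\eps^\alpha x)\big)\quad\text{for all }n\geq1,
\end{equation}
and, for every $N$,
\begin{equation}\label{eq.expansion}
\cV_\eps=\sum_{2j+(1+\alpha)k<N}\eps^{2j+(1+\alpha)k}V_{j,k}+\O(\eps^N)\quad\text{in }S^{-2\sigma}.
\end{equation}
\end{theorem}

\begin{remark}
Any finite set of negative numbers is the discrete spectrum of some potential \cite{KM}. The point is that \eqref{eq.exact} and \eqref{eq.expansion} hold together. The $V_{j,k}$ are given by an explicit recursion. Truncating \eqref{eq.expansion} yields \eqref{eq.DR} with an error $\O(\eps^{N+2})$ for any $N$. The identity \eqref{eq.exact} says more: it preserves the number of eigenvalues and their exponentially small splittings.
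\end{remark}

Theorem~\ref{th.main} requires more of $q$ than \eqref{eq.DR} does. The next statement requires less.

\begin{proposition}\label{prop.rough}
Let $\alpha>-1$, $\ell\ge2$, and let $q\in W^{\ell,\infty}(\R;L^\infty(\T))$ be real with $\moy{q}=0$. Then, for $\eps\in(0,1]$,
\[\sup_n|\lambda_n(\L)-\lambda_n(\LDR)|\le C\eps^{\min\{4,\,4+2\alpha,\,\ell(1+\alpha)\}}.\]
\end{proposition}

Thus \eqref{eq.DR} holds with four derivatives and no weight. With five derivatives, its exponent improves for every $\alpha\in(-1,0)$.

\subsubsection{Asymptotic expansions}
Theorem~\ref{th.main} answers the second question in all three regimes. We abbreviate $\lambda_n=\lambda_n(\L)$ and $\lambda_n^{\mathsf{DR}}=\lambda_n(\LDR)$.

\begin{proposition}\label{prop.regimes}
Assume that $q\not\equiv0$.
\begin{enumerate}[\rm i.]
\item \emph{(Semiclassical regime.)} Let $\alpha>1$. Assume that $V_0$ attains its minimum only at $0$, with $V_0''(0)>0$. For each $n$,
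\[\lambda_n\sim\eps^2\sum_{j,k\ge0}c_{n,j,k}\,\eps^{2j+(\alpha-1)k},\quad c_{n,0,0}=V_0(0),\quad c_{n,0,1}=(2n-1)\sqrt{V_0''(0)/2},\]
and $\lambda_n-\lambda_n^{\mathsf{DR}}=\eps^4(V_{1,0}(0)+o(1))$.
\item \emph{(Critical regime.)} Let $\alpha=1$. If $D_X^2+V_0$ has an $n$-th negative eigenvalue $c_{n,0}$, with normalized eigenfunction $\varphi_n$, then $\lambda_n\sim\eps^2\sum_{j\ge0}c_{n,j}\eps^{2j}$ and $\lambda_n-\lambda_n^{\mathsf{DR}}=\eps^4(\int_\R V_{1,0}|\varphi_n|^2+o(1))$.
\item \emph{(Weak coupling regime.)} Let $-1<\alpha<1$ and $\sigma>1$. For small $\eps$, $\L$ has exactly one negative eigenvalue. If Assumption~\ref{ass} holds for every $\sigma$, then
\[\lambda_1\sim\eps^{4-2\alpha}\sum_{j,k,l\ge0}d_{j,k,l}\,\eps^{2j+(1+\alpha)k+2(1-\alpha)l},\qquad d_{0,0,0}=-\frac14\Big(\int_\R V_0\Big)^2,\]
and
\[\lambda_1-\lambda_1^{\mathsf{DR}}=\frac12\int_\R|V_0|\,\Big(\eps^{6-2\alpha}\int_\R V_{1,0}-3\eps^6\int_\R\moy{(\partial_XQ)^2}\Big)+o(\eps^{6-2\alpha}+\eps^6).\]
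\end{enumerate}
\end{proposition}

For rapidly decaying $q$, the optimal exponent in \eqref{eq.DR} is therefore $6$ if $\alpha\le0$, $6-2\alpha$ if $0\le\alpha\le1$, and $4$ if $\alpha\geq1$.

\subsubsection{The semiclassical endpoint}\label{sec.endpoint-results}
For real $p\in L^\infty(\T)$, let $E_0(p)<E_1(p)$ be the lowest periodic and antiperiodic eigenvalues of $D_y^2+p$. They are the edges of the first Bloch band. Let $\Delta(p,E)$ be the trace of the monodromy matrix at energy $E$. For $E<E_1(p)$ one has $\Delta>-2$, so that $2\cos\sqrt K=\Delta$ defines a number $K<\pi^2$, the square of the quasimomentum. It has the sign of $E-E_0(p)$, with a simple zero at $E_0(p)$; see \cite{Ea} for Floquet theory. Taking $p=q(X,\cdot)$, we define smooth functions $U$ and $a>0$ by
\[U(X)=E_0(q(X,\cdot))\le0,\qquad K(X,E)=(E-U(X))\,a(X,E)^2.\]
For a function $g$ on an interval containing $u$ and $v$, we put $\zeta=v+(u-v)\cos^2\theta$ and
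\[\Lambda_{1/2}[g](u,v)=\frac1\pi\int_0^\pi g(\zeta)\,\dx\theta,\qquad\Lambda_{3/2}[g](u,v)=\frac2\pi\int_0^\pi\big(g(\zeta)+(\zeta-v)g'(\zeta)\big)\cos^2\theta\,\dx\theta.\]
If $E_1(q(X,\cdot))>0$ for all $X$, we may then define
\begin{equation}\label{eq.kappa}
\kappa(X)=\int_0^X\Lambda_{3/2}[a(s,\cdot)]\big(U(X),U(s)\big)\,\dx s.
\end{equation}

\begin{theorem}\label{th.endpoint}
Assume that $E_1(q(X,\cdot))>0$ and $\kappa'(X)>0$ for all $X$. For small $h$, there is a real function $W_h\sim\sum_{k\ge0}h^kW_k$ in $S^{-2\sigma}$, with $W_0=U\circ\kappa^{-1}$, such that
\[\lambda_n(\Lsc)=\lambda_n(h^2D_X^2+W_h)\quad\text{for all }n\geq1.\]
The second condition follows from the first in the single-well case $XU'(X)\ge0$. For any $q$, both conditions hold for $\mu q$ when $\mu>0$ is small enough.
\end{theorem}

The threshold in the first condition is the right one, in the following sense.

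\begin{proposition}\label{prop.threshold}
Let $p\in L^\infty(\T)$ be real with zero mean. Consider the potentials $q=\chi(X)p(y)$, where $\chi\in S^{-\sigma}$, $0\le\chi\le1$ and $X\chi'\le0$.
\begin{enumerate}[\rm i.]
\item If $E_1(p)>0$, then Theorem~\ref{th.endpoint} applies for every such $\chi$.
\item If $E_1(p)<0$ and the first spectral gap of $D_y^2+p$ is open, then for some such $\chi$ there is no effective potential, even at leading order. Precisely, no family of real functions $W_h$, converging uniformly to a continuous function that vanishes at infinity, satisfies $\sup_n|\lambda_n(\Lsc)-\lambda_n(h^2D_X^2+W_h)|\to0$.
\end{enumerate}
\end{proposition}

We do not know whether the condition $\kappa'>0$ can be dropped from Theorem~\ref{th.endpoint} when $U$ has several wells. Theorem~\ref{th.main} involves no such restriction.

\subsection{Related results in the literature}

\subsubsection{Effective potentials}
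For $\alpha=0$, the bound state was found in \cite{BG}, and $V_0$ was identified as an effective potential in \cite{DVW}. For $\alpha=0$ and smooth compactly supported $q$, Drouot \cite{Dr} obtained complete expansions of eigenvalues and resonances, and a two-term effective potential containing $V_1$. That case of the expansion in Proposition~\ref{prop.regimes} is his. Effective potentials also govern the accumulation of eigenvalues for slowly decaying oscillating potentials \cite{Ra,Re}. For general $\alpha$, we know of no improvement of \eqref{eq.DR}.

\subsubsection{Adiabatic perturbations of periodic operators}
Operators like \eqref{eq.Lsc} are studied by WKB methods \cite{Bu,Ma} or through pseudodifferential effective Hamiltonians \cite{GMS,DD}; see \cite{Me} for a recent construction of quasimodes. These methods also reach higher bands, and some reach higher dimensions, but they do not provide an isospectral Schr\"odinger operator. Note that agreement of spectra modulo $\O(h^\infty)$ is strictly weaker than isospectrality \cite{GH}.

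\subsubsection{Origin of the tools}
We use energy-dependent Liouville transformations as in the method of comparison equations \cite{Ol}, and Moser's path method \cite{Mo}. Our last step adapts the $\db$-dressing method of integrable systems \cite{ZM,BC}; its combination with non-analytic extensions goes back at least to \cite{MM}. Section~\ref{sec.endpoint} relies on the quasimomentum map of \cite{MO}. The proof of Proposition~\ref{prop.rough} refines the factorization used in \cite{DR}.

\subsection{Strategy and outline}
Averaging over the oscillations naturally produces a potential that depends on the energy. The main difficulty is to remove this dependence. In Section~\ref{sec.normal} we perform the averaging, and then remove the dependence modulo $\O(h^\infty)$ by changes of variable which themselves depend on the energy. In Section~\ref{sec.exact} we show that the remainder is exactly equivalent to an energy-independent one. Section~\ref{sec.eigenvalues} contains the proofs of Theorem~\ref{th.main} and of Propositions~\ref{prop.rough} and~\ref{prop.regimes}. Section~\ref{sec.endpoint} treats the endpoint.

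\section{The normal form}\label{sec.normal}

\subsection{Framework}
We treat all regimes at once through the operator
\[\mathcal H_{h,\mu}=D_t^2+\mu q(ht,t).\]
Up to dilations, $\L=\eps^{-2}\mathcal H_{h,\mu}$ with $(h,\mu)=(\eps^{1+\alpha},\eps^2)$, and $\Lsc=\mathcal H_{h,1}$. The parameter $\mu$ ranges over $J=[0,\mu_0]$ or $J=\{1\}$. From now on, $U,K,a,\kappa$ are associated with $\mu q$. We consider the conditions
\[\text{(H1)}\quad E_1(\mu q(X,\cdot))>0,\qquad\qquad\text{(H2)}\quad\kappa'(X)>0,\qquad\qquad(X,\mu)\in\R\times J,\]
and we assume (H1) throughout this section.

The functions $\theta\mu q(X,\cdot)$, with $\theta\in[0,1]$, $\mu\in J$ and $X\in\R$, form a compact subset of $L^\infty(\T)$. Since $E_1$ is continuous and concave, with $E_1(0)=\pi^2$, it is bounded below on this set by some $2E_+>0$. The energy $E$ will range over
\[I=[E_-,E_+],\qquad E_-=-2-\max_{\mu\in J}\|\mu q\|_{L^\infty}.\]
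When an element of $S^r$ depends on $(E,\mu)\in I\times J$, it is understood to be smooth in these parameters, all its derivatives in $(E,\mu)$ being bounded in $S^r$. We set
\[\nu=2\sigma+1,\qquad\cS_0=\mu^2S^{-2\sigma},\qquad\cS_1=\mu^2S^{-\nu}.\]
Since $\nu>1$, the primitives of elements of $S^{-\nu}$ belong to $S^0$. The notation $f\sim\sum h^kf_k$ in $S^r$ means that $f-\sum_{k<N}h^kf_k=\O(h^N)$ in $S^r$ for all $N$. By Borel's lemma, any series with coefficients in $S^r$ has such a sum. All statements hold for $h$ small enough, uniformly in $(E,\mu)$.

\begin{definition}
Two linear systems $Z'=AZ$ and $\tilde Z'=\tilde A\tilde Z$ on $\R$ are \emph{equivalent} if their solutions correspond through $Z(t)=T(t)\tilde Z(\phi(t))$, where $\phi$ is an increasing bi-Lipschitz bijection of $\R$, and $T$ and $T^{-1}$ are bounded. An equation $\psi''=F\psi$ is identified with the system satisfied by $(\psi,\psi')$.
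\end{definition}

If $F$ is bounded, an $L^2$ solution of $\psi''=F\psi$ belongs to $H^2$. Hence equivalence preserves the existence of a non-zero $L^2$ solution. Sections~\ref{sec.normal} and~\ref{sec.exact} are devoted to the following result.

\begin{theorem}\label{th.two}
Assume {\rm(H1)} and {\rm(H2)}. There are real functions $W_k(X,\mu)\in\cS_0$, with $W_0=U\circ\kappa^{-1}$, and real functions $W_{h,\mu}$ such that $W_{h,\mu}\sim\sum h^kW_k(\cdot,\mu)$ in $S^{-2\sigma}$ for each $\mu\in J$, uniformly in $\mu$, and
\[\lambda_n(\mathcal H_{h,\mu})=\lambda_n\big(D_t^2+W_{h,\mu}(ht)\big)\quad\text{for all }n\geq1.\]
\end{theorem}

\subsection{Averaging the oscillations}
The eigenvalue equation is the system with matrix $A(ht,t)$, where
\[A(X,y)=A_0+\mu q(X,y)\,\sN,\qquad A_0=\begin{pmatrix}0&1\\-E&0\end{pmatrix},\qquad\sN=\begin{pmatrix}0&0\\1&0\end{pmatrix}.\]
We start with $X$ frozen.

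\begin{lemma}\label{lem.floquet}
There are real matrices $G_0(X,y)$ and $B_0(X)$ such that
\[\partial_yG_0=AG_0-G_0B_0,\qquad\moy{G_0}=\Id,\qquad\tr B_0=0,\qquad\det B_0=K.\]
With values in $W^{1,\infty}(\T)$, one has $G_0-\Id\in\mu S^{-\sigma}$ and $G_0^{-1}\in S^0$. The map
\[\mathsf L:(\dot G,\dot B)\mapsto\partial_y\dot G-A\dot G+\dot GB_0+G_0\dot B\]
is an isomorphism from $\{\dot G\in W^{1,\infty}(\T):\moy{\dot G}=0\}\times M_2(\R)$ onto $L^\infty(\T;M_2(\R))$, and $\mathsf L^{-1}\in S^0$. Finally, $K-E$, $U$ and $a-1$ belong to $\cS_0$.
\end{lemma}

\begin{proof}
Replace $\mu q(X,\cdot)$ by a real $p\in L^\infty(\T)$, and let $E<E_1(p)$. Let $\Psi(y)$ be the fundamental matrix. Since $\det\Psi(1)=1$ and $\Delta>-2$, the principal logarithm $B_*=\log\Psi(1)$ is defined and real, with trace $0$ and determinant $K$. The matrix $G_*=\Psi e^{-yB_*}$ is periodic and satisfies $\partial_yG_*=AG_*-G_*B_*$.

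We claim that $C=\moy{G_*}$ is invertible. Averaging the first row of the equation shows that the rows of $C$ satisfy $C_2=C_1B_*$. As $B_*^2=-K\,\Id$, the kernel of $C$ in $\C^2$ is invariant under $B_*$. If it is non-trivial, it contains an eigenvector $v$, with eigenvalue $ik$, $k^2=K$. The first component $\psi$ of $\Psi v$ is then a Floquet solution with $\moy{e^{-iky}\psi}=0$. If $E\le E_0(p)$, this is impossible, because $e^{-iky}\psi$ is a multiple of a positive function. Otherwise we may assume $0<k<\pi$. Then $\psi=|\psi|e^{i\theta}$ has no zero, $\theta$ is increasing, and $\theta(y+1)=\theta(y)+k$. The oscillation of the periodic function $\theta(y)-ky$ is thus at most $k$. So $e^{-iky}\psi$ takes its values in a sector of opening less than $\pi$, and its mean is again non-zero. This proves the claim. We set $G_0=G_*C^{-1}$ and $B_0=CB_*C^{-1}$.

Writing $\dot G=G_0\Gamma$, the equation $\mathsf L(\dot G,\dot B)=f$ becomes
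\[\partial_y\Gamma-[B_0,\Gamma]+\dot B=G_0^{-1}f.\]
The eigenvalues $0,\pm2i\sqrt K$ of $[B_0,\cdot]$ do not belong to $2i\pi\Z\setminus\{0\}$. Hence the equation determines $\Gamma-\moy{\Gamma}$ uniquely. The condition $\moy{G_0\Gamma}=0$ then determines $\moy{\Gamma}$, and the mean of the equation determines $\dot B$.

All these objects are smooth functions of $(p,E)$, and $G_0=\Id$ for $p=0$. The symbol estimates follow from the chain rule and from the compactness noted above. Averaging the equation for $G_0$ gives $B_0=A_0+\mu\sN\moy{q(G_0-\Id)}$. Therefore $(B_0)_{22}=\tr B_0=0$, and $K-E=-(B_0)_{21}-E\in\cS_0$. The identities $K(X,U)=0$ and $a^2=\int_0^1\partial_EK(X,U+\theta(E-U))\,\dx\theta$ give the last two assertions.
\end{proof}

\begin{proposition}\label{prop.averaging}
There is a real function $P(X,E)$, depending on $h$ and $\mu$, such that
\[P+K\sim\sum_{k\ge1}h^kP_k\quad\text{in }S^{-\nu},\qquad P_k\in\cS_1,\]
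and such that, for $E\in I$, the equation $\mathcal H_{h,\mu}\psi=E\psi$ is equivalent to $v''=P(ht,E)v$.
\end{proposition}

\begin{proof}
\emph{Formal solution.} We solve
\begin{equation}\label{eq.G}
(\partial_y+h\partial_X)G=AG-GB,\qquad\moy{G}=\Id,
\end{equation}
with $G=\sum h^kG_k(X,y)$ and $B=\sum h^kB_k(X)$. At order $k\geq1$ it reads
\[\mathsf L(G_k,B_k)=-\partial_XG_{k-1}-\sum_{j=1}^{k-1}G_jB_{k-j}.\]
By induction $G_k\in\mu S^{-\sigma-k}$. Averaging gives $B_k=\mu\sN\moy{qG_k}\in\mu^2S^{-2\sigma-k}$.

Let $\chi\in C_c^\infty(\R)$ be equal to $1$ near $0$, and set
\[G=G_0+\sum_{k\ge1}\chi\Big(\frac{h}{\delta_k\langle X\rangle}\Big)h^kG_k,\qquad B=A_0+\mu\sN\moy{qG}.\]
If $\delta_k\to0$ fast enough, then $G-\sum_{k<N}h^kG_k=\O(h^N)$ in $S^{-\sigma-N}$ for all $N\geq1$. Hence $\varrho=(\partial_y+h\partial_X)G-AG+GB$ is $\O(h^N)$ in $S^{-N}$ for all $N$, with values in $L^\infty(\T)$. The substitution $(\psi,\psi')=G(ht,t)Z$ leads to the equivalent system
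\begin{equation}\label{eq.Z}
Z'=(B-G^{-1}\varrho)(ht,t)\,Z.
\end{equation}

\emph{Smoothing the remainder.} For $j\in\Z$, let $Y_j$ and $\Xi_j$ be the fundamental matrices on $[j,j+1]$ of \eqref{eq.Z} and of $Z'=B(ht)Z$, both equal to $\Id$ at $t=j$. By Duhamel's formula,
\[e_j:=\Xi_j(j+1)^{-1}Y_j(j+1)-\Id=\O(h^N\langle hj\rangle^{-N})\quad\text{for all }N,\]
together with all its derivatives in $(E,\mu)$. Choose a smooth function $\theta$ equal to $0$ near $0$ and to $1$ near $1$. On $[j,j+1]$, set
\[\tilde Y_j(t)=\Xi_j(t)\big(\Id+\theta(t-j)e_j\big),\qquad\tilde B=\tilde Y_j'\tilde Y_j^{-1}.\]
The matrix $\tilde B$ coincides with $B(ht)$ near the integers, so it is smooth on $\R$. All the derivatives of $\tilde B-B(ht)$ are $\O(h^N\langle ht\rangle^{-N})$ for all $N$. As a function of $X=ht$, this difference is thus $\O(h^\infty)$ in $S^{-\nu}$. Since $\tilde Y_jY_j^{-1}=\Id$ at both ends of $[j,j+1]$, multiplication by this matrix is an equivalence between \eqref{eq.Z} and $Z'=\tilde BZ$.

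\emph{Return to a scalar equation.} The entry $\tilde B_{12}$ is close to $1$. The first component of $Z$ solves $Z_1''=c_1Z_1'+c_0Z_1$, where
\[c_1=\tr\tilde B+\tilde B_{12}'/\tilde B_{12},\qquad c_0=-\det\tilde B+\tilde B_{11}'-\tilde B_{11}\tilde B_{12}'/\tilde B_{12}.\]
The function $c_1$ is integrable because $\tr B_0=0$. The substitution $Z_1=\exp(\frac12\int_0^tc_1)\,v$ is therefore an equivalence. It gives $v''=P(ht,E)v$ with $P=c_0+\frac14c_1^2-\frac12c_1'$, that is,
\begin{equation}\label{eq.P}
P=B_{21}+\tfrac14B_{22}^2-\tfrac h2\partial_XB_{22}+\O(h^\infty)\quad\text{in }S^{-\nu}.
\end{equation}
It remains to expand, using $(B_0)_{21}=-K$ and $(B_0)_{22}=0$.
\end{proof}

\subsection{A homological equation}
For $\gamma\in\{\frac12,\frac32\}$, Wallis' integrals give
\begin{equation}\label{eq.monomial}
\Lambda_\gamma[(\cdot-v)^n](u,v)=\frac{\gamma(\gamma+1)\cdots(\gamma+n-1)}{n!}(u-v)^n,\qquad\Lambda_\gamma[1]=1.
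\end{equation}
The next lemma requires no assumption on the critical points of $V$. In the rest of this section, primes on functions of $X$ denote derivatives in $X$.

\begin{lemma}\label{lem.homological}
Let $\gamma\in\{\frac12,\frac32\}$ and $j\in\{0,1\}$. Let $V\in\cS_0$ be independent of $E$, with values in $I$, and let $f\in\cS_j$. Set $f_E(s,z)=\frac{f(s,z)-f(s,E)}{z-E}$ and
\begin{align*}
c(X,E)&=\int_0^X\Lambda_\gamma[f_E(s,\cdot)](V(X),V(s))\,\dx s,\\
w(X)&=\frac{\dx}{\dx X}\int_0^X\Lambda_\gamma[f(s,\cdot)](V(X),V(s))\,\dx s.
\end{align*}
Then $c'$ and $w$ belong to $\cS_j$, and
\begin{equation}\label{eq.homological}
(E-V)c'-\gamma V'c=f-w.
\end{equation}
\end{lemma}

\begin{proof}
Both integrals have the form $\Theta(X,V(X))$, where $\Theta(X,u)=\int_0^X\theta(s,u)\,\dx s$ and $\theta\in\cS_j$, with $u\in I$ as an additional parameter. Their derivative is $\theta(X,V)+V'\partial_u\Theta(X,V)$. Now $V'\in\cS_1$, while $\partial_u\Theta\in S^1$ if $j=0$ and $\partial_u\Theta\in S^0$ if $j=1$. The estimates follow.

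To prove \eqref{eq.homological} at a given point we may assume that $f$ is a polynomial in $E$, by density in $C^0([-|X|,|X|];C^3(I))$. For large $z\in\C$, let
\[\Omega(z;u,v)=\frac1{z-v}\Big(1-\frac{u-v}{z-v}\Big)^{-\gamma},\qquad r(X,z)=\int_0^X\Omega(z;V(X),V(s))f(s,z)\,\dx s.\]
Since $\partial_u\Omega=\gamma\Omega/(z-u)$ and $\Omega(z;u,u)=1/(z-u)$, we have $(z-V)r'-\gamma V'r=f$. By \eqref{eq.monomial} and the binomial series, $\Lambda_\gamma[g](u,v)=\frac1{2i\pi}\oint\Omega g\,\dx z$ on a large circle, for every polynomial $g$. Moreover $\oint\Omega(z-E)^{-1}\dx z=0$. It follows that the Laurent expansion of $r$ at infinity is
\[r=c(X,z)+r_1(X)z^{-1}+\O(z^{-2}),\qquad r_1'=w.\]
Taking the polynomial part of the equation for $r$ gives \eqref{eq.homological}.
\end{proof}

Applied with $\gamma=\frac32$, $V=U$ and $f=a-1$, the lemma shows that $\kappa'-1\in\cS_0$. It also provides a function $c$ such that
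\begin{equation}\label{eq.a}
(E-U)c'-\tfrac32U'c=a-\kappa',\qquad c(0,E)=0,\qquad c'\in\cS_0.
\end{equation}
In particular, for any $q$, \emph{both {\rm(H1)} and {\rm(H2)} hold on $J=[0,\mu_0]$ when $\mu_0$ is small enough.}

\subsection{The conjugation}\label{sec.conjugation}
We now assume (H2). Let $\mathcal D$ be the set of functions $\Phi(X)$, depending on $(E,\mu)$, such that $\Phi(0)=0$, $\Phi'-1\in\cS_0$ and $\inf\Phi'>0$. Such a function belongs to $S^1$ and satisfies $|\Phi(X)|\asymp|X|$. By the chain rule, $\mathcal D$ is a group, and composition with its elements preserves each $S^r$. Note that $\kappa\in\mathcal D$.

For $\Phi\in\mathcal D$, the Liouville transformation $v(t)=\Phi'(ht)^{-1/2}\varphi(\Phi(ht)/h)$ is an equivalence between $v''=P(ht)v$ and $\varphi''=\tilde P(ht)\varphi$, where
\begin{equation}\label{eq.liouville}
P=(\Phi')^2\,\tilde P\circ\Phi+h^2\Sigma(\Phi),\qquad\Sigma(\Phi)=(\Phi')^{1/2}\big((\Phi')^{-1/2}\big)''\in\cS_1.
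\end{equation}

\begin{lemma}\label{lem.classical}
Let $W_0=U\circ\kappa^{-1}$. There is $\Phi_0\in\mathcal D$ such that $(\Phi_0')^2(E-W_0\circ\Phi_0)=K$.
\end{lemma}

\begin{proof}
For $\tau\in[0,1]$, set $a_\tau=(1-\tau)a+\tau\kappa'$, which is bounded below by a positive constant. With $c$ as in \eqref{eq.a}, set
\[K_\tau=(E-U)a_\tau^2,\qquad Y_\tau=(E-U)c/a_\tau.\]
A direct computation and \eqref{eq.a} give
\[\partial_\tau K_\tau+Y_\tau K_\tau'+2Y_\tau'K_\tau=2a_\tau(E-U)\big(\kappa'-a+(E-U)c'-\tfrac32U'c\big)=0.\]
We have $Y_\tau(0)=0$ and $Y_\tau'\in\cS_0$. So the flow defined by $\partial_\tau\vartheta_\tau=Y_\tau\circ\vartheta_\tau$ and $\vartheta_0(X)=X$ is global, with $|\vartheta_\tau(X)|\asymp|X|$. Differentiating this equation and using Gronwall's lemma inductively gives $\vartheta_\tau\in S^1$. Then $\vartheta_1'=\exp\int_0^1Y_\tau'\circ\vartheta_\tau\,\dx\tau$ shows that $\vartheta_1\in\mathcal D$. By the identity above, $(\vartheta_\tau')^2K_\tau\circ\vartheta_\tau$ does not depend on $\tau$. Hence $\Phi_0=\kappa\circ\vartheta_1$ has the required property.
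\end{proof}

\begin{proposition}\label{prop.formal}
There are real functions $W_k\in\cS_1$, $k\geq1$, and $W\sim\sum_{k\geq0} h^kW_k$ in $S^{-2\sigma}$, all independent of $E$, and a real function $R(X,E)=\O(h^\infty)$ in $S^{-\nu}$, with the following property. For $E\in I$, the equation $\mathcal H_{h,\mu}\psi=E\psi$ is equivalent to
\begin{equation}\label{eq.WR}
\varphi''=\big(W(ht)+R(ht,E)-E\big)\varphi.
\end{equation}
\end{proposition}

\begin{proof}
Apply \eqref{eq.liouville} with $\Phi_0$ to the function $P$ of Proposition~\ref{prop.averaging}. We obtain $\tilde P$ such that $\tilde P-(W_0-E)\sim\sum_{k\ge1}h^k\tilde P_k$ in $S^{-\nu}$, with $\tilde P_k\in\cS_1$. Next we solve, in formal series,
\begin{equation}\label{eq.formal}
(\Phi')^2(W\circ\Phi-E)+h^2\Sigma(\Phi)=\tilde P,\qquad\Phi=X+\sum_{k\ge1}h^kb_k(X,E).
\end{equation}
We require $b_k(0,E)=0$ and $b_k'\in\cS_1$, so that $b_k\in\mu^2S^0$. At order $k\geq1$ the equation reads
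\[2(W_0-E)b_k'+W_0'b_k+W_k=f_k,\]
where $f_k-\tilde P_k$ is a polynomial in $E$, in the $b_j$ and $W_j$ with $j<k$, and in their derivatives. Each monomial contains at least one factor which is a $W_j$ with $j\geq1$, or a derivative of positive order of some $b_j$ or $W_j$. This factor is in $\cS_1$ and the others are in $S^0$, so $f_k\in\cS_1$. Lemma~\ref{lem.homological}, with $\gamma=\frac12$ and $V=W_0$, provides $W_k=w$ and $b_k=-c/2$.

Let $\Phi'-1$ and $W-W_0$ be Borel sums in $\cS_1$ of the corresponding series, with $\Phi(0)=0$. By Taylor's formula and the same count of factors, \eqref{eq.formal} holds modulo $\O(h^\infty)$ in $S^{-\nu}$. The Liouville transformation associated with $\Phi$ leads to \eqref{eq.WR}.
\end{proof}

\section{Removal of the remainder}\label{sec.exact}

The remainder in \eqref{eq.WR} still depends on the energy. We now replace it by a true potential.

\begin{proposition}\label{prop.dressing}
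Let $W(X)$ and $R(X,E)$ be real and depend on $h$. Assume that $W$ is bounded in $S^{-2\sigma}$, that $R$ vanishes for $E$ outside a fixed compact set, and that $R=\O(h^\infty)$ in $S^{-\nu}$ together with all its derivatives in $E$. For small $h$, there is a real function $w(X)=\O(h^\infty)$ in $S^{-\nu}$ such that, for every $E\in\R$, \eqref{eq.WR} is equivalent to
\[\varphi''=\big(W(ht)+w(ht)-E\big)\varphi.\]
The threshold for $h$ and the bounds on $w$ depend only on the bounds on $W$ and $R$.
\end{proposition}

We extend $R$ to $z=E+i\eta\in\C$ by the almost analytic extension
\[R(X,z)=\frac{\chi_1(E)\chi(\eta)}{2\pi}\int_\R e^{iz\xi}\chi(\eta\xi)\hat R(X,\xi)\,\dx\xi.\]
Here $\hat R$ is the Fourier transform in $E$, $\chi$ is a real even cutoff equal to $1$ near $0$, and $\chi_1$ is a real cutoff equal to $1$ near the support of $R$; see \cite[Chapter~8]{DS}. The extension is supported in a fixed disc $\mathbb D$ and satisfies $R(X,\bar z)=\overline{R(X,z)}$. It is $\O(h^\infty)$ together with its derivatives, and $\db R=\O((h|\eta|)^N)$ in $S^{-\nu}$ for all $N$, where $\db=\partial/\partial\bar z$. In particular $|\im R|\le|\eta|/2$ for small $h$. We put
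\[F(t,z)=W(ht)+R(ht,z)-z,\qquad\mathsf A(t,z)=\begin{pmatrix}0&1\\F&0\end{pmatrix}.\]
In this section, primes and symbol classes refer to the variable $t$. For symbols of non-positive order, passing from $X=ht$ to $t$, or back, costs only a power of $h$ in each seminorm.

\subsection{A linear equation}

\begin{lemma}\label{lem.M}
There is a traceless matrix $M(t,z)$, vanishing for $z\notin\mathbb D$, such that $M(t,\bar z)=\overline{M(t,z)}$ and
\begin{equation}\label{eq.M}
M'=[\mathsf A,M]+\db\mathsf A.
\end{equation}
With values in $L^\infty(\C)$, one has $M=\O(h^\infty)$ in $S^0$ and $M'=\O(h^\infty)$ in $S^{-\nu}$.
\end{lemma}

\begin{proof}
We set $M=0$ on the real axis. By symmetry, it suffices to consider $z\in\mathbb D$ with $\eta>0$. We call a quantity \emph{moderate} in $S^r$ if each seminorm is bounded by a power of $1/(h\eta)$, and \emph{negligible} if each seminorm is $\O((h\eta)^N)$ for all $N$. Thus $F$ is uniformly bounded and $\im F\le-\eta/2$. In $S^{-\nu}$, $F'$ is moderate and $\db F$ is negligible.

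\emph{A decaying solution.} Since $\im F\le-\eta/2$, the Dirichlet realization of $D_t^2+F$ on $(0,\infty)$ is invertible. So $\psi''=F\psi$ has a solution on $\R$ with $\psi(0)=1$ and $\psi\in H^2(0,\infty)$, depending continuously on $z$. As $F$ is bounded, $\int_t^{t+1}|\psi|^2$ controls the Cauchy data at $t$. Hence, for some $c>0$,
\[\mathcal J(t):=\im(\bar\psi\psi')(t)=-\int_t^\infty\im F\,|\psi|^2\ge c\eta\big(|\psi(t)|^2+|\psi'(t)|^2\big).\]
Since $\mathcal J\le|\psi||\psi'|$, the function $\psi$ has no zero, and $\omega=\psi'/\psi$ satisfies $|\omega|\le1/(c\eta)$. It follows that $c\eta|\psi|^2\le\mathcal J\le|\psi|^2/(c\eta)$ and $-\mathcal J'\ge\frac\eta2|\psi|^2\ge\frac c2\eta^2\mathcal J$. Therefore
\[|\psi(s)/\psi(t)|^2\le(c\eta)^{-2}e^{-c\eta^2(s-t)/2}\qquad(s\ge t).\]

\emph{Two integral operators.} By this bound, for every $r$, the operators
\[T_+f(t)=-\int_t^\infty\frac{\psi(s)^2}{\psi(t)^2}f(s)\,\dx s,\qquad T_-f(t)=\int_{-\infty}^t\frac{\psi(t)^2}{\psi(s)^2}f(s)\,\dx s\]
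act on $\langle t\rangle^rL^\infty$ with norm bounded by a power of $1/\eta$. Moreover, $T_\pm f$ is the only polynomially bounded solution of $(\partial_t\pm2\omega)u=f$. The Riccati equation $\omega'+\omega^2=F$ shows that all the derivatives of $\omega$ are bounded. Differentiating it, we get, for $k\ge1$,
\[\omega^{(k)}=T_+\Big(F^{(k)}-\sum_{j=1}^{k-1}\tbinom kj\omega^{(j)}\omega^{(k-j)}\Big).\]
By induction, $\omega'$ is moderate in $S^{-\nu}$. In the same way,
\begin{equation}\label{eq.commute}
(T_\pm f)'=T_\pm(f'\mp2\omega'T_\pm f),
\end{equation}
and by induction $T_\pm$ preserves negligibility in each $S^r$.

\emph{Conclusion.} The matrix
\[M=\begin{pmatrix}-b'/2&b\\Fb-b''/2&b'/2\end{pmatrix}\]
solves \eqref{eq.M} if and only if $-\frac12b'''+2Fb'+F'b=\db F$. By the Riccati equation, this is
\[(\partial_t+2\omega)\,\partial_t\,(\partial_t-2\omega)\,b=-2\db F.\]
We take $u=-2T_+\db F$ and $b=T_-\big(\int_0^tu\big)$. Then $u$ is negligible in $S^{-\nu}$, and $b$ is negligible in $S^0$ because $\nu>1$. By \eqref{eq.commute}, $b'=T_-(u+2\omega'b)$ is negligible in $S^{-\nu}$. The bounds on $M$ and $M'$ follow.
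\end{proof}

\subsection{Dressing; proof of Proposition~\ref{prop.dressing}}
For each $t$, consider the equation
\begin{equation}\label{eq.dressing}
\sG(t,z)=\Id-\frac1\pi\int_{\mathbb D}\frac{\sG(t,\zeta)M(t,\zeta)}{z-\zeta}\,\dx^2\zeta
\end{equation}
among bounded continuous matrix functions of $z\in\C$. It has the form $(1+\mathcal T(t))\sG=\Id$. By Lemma~\ref{lem.M}, $\mathcal T=\O(h^\infty)$ in $S^0$ and $\mathcal T'=\O(h^\infty)$ in $S^{-\nu}$, in operator norm. For small $h$ there is thus a unique solution. It satisfies $\sG-\Id=\O(h^\infty)$ in $S^0$, and $\sG'=-(1+\mathcal T)^{-1}\mathcal T'\sG=\O(h^\infty)$ in $S^{-\nu}$. By uniqueness, $\sG(t,\bar z)=\overline{\sG(t,z)}$.

Equation \eqref{eq.dressing} gives $\db\sG=-\sG M$. As functions of $z$, $\sG$ and $\sG'$ are continuous with bounded $\db$-derivatives, so Leibniz' rule applies to them. Since $\tr M=0$, the function $\det\sG$ is entire. It tends to $1$ at infinity, so it equals $1$. At infinity we therefore have
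\[\sG=\Id+\frac{\sG_1}z+\O(z^{-2}),\qquad\sG_1=-\frac1\pi\int_{\mathbb D}\sG M\,\dx^2\zeta=\begin{pmatrix}\mathsf a&\mathsf b\\\mathsf c&-\mathsf a\end{pmatrix},\]
and the expansion can be differentiated in $t$. The matrix $\sG_1$ is real and bounded, and $\sG_1'=\O(h^\infty)$ in $S^{-\nu}$.

Let $\tilde{\mathsf A}=(\sG'+\sG\mathsf A)\sG^{-1}$. By \eqref{eq.M},
\[\db\tilde{\mathsf A}=\sG\big(-M'+[\mathsf A,M]+\db\mathsf A\big)\sG^{-1}=0,\]
so $\tilde{\mathsf A}$ is entire in $z$. For large $z$ we have $R=0$ and $\tilde{\mathsf A}=\mathsf A-[\sG_1,\sN]+\O(z^{-1})$. By Liouville's theorem,
\[\tilde{\mathsf A}=\begin{pmatrix}-\mathsf b&1\\W(ht)+2\mathsf a-z&\mathsf b\end{pmatrix}\quad\text{for all }z\in\C.\]
The upper right entry of $\sG'=\tilde{\mathsf A}\sG-\sG\mathsf A$ reads $\sG_{12}'=-\mathsf b\sG_{12}+\sG_{22}-\sG_{11}$. Its coefficient of $z^{-1}$ gives $\mathsf b'=-\mathsf b^2-2\mathsf a$.

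Now take $z=E$ real. Multiplication by $\sG(t,E)$ is an equivalence between \eqref{eq.WR} and $Z'=\tilde{\mathsf A}Z$. In the latter system $Z_2=Z_1'+\mathsf bZ_1$, and
\[Z_1''=\big(W(ht)+2\mathsf a+\mathsf b^2-\mathsf b'-E\big)Z_1=\big(W(ht)-2\mathsf b'-E\big)Z_1.\]
The proposition follows with $w(ht)=-2\mathsf b'(t)$.\qed

\begin{proof}[Proof of Theorem~\ref{th.two}]
Multiply the remainder $R$ of Proposition~\ref{prop.formal} by a cutoff in $E$, supported in the interior of $I$ and equal to $1$ on $[E_-+1,0]$. Apply Proposition~\ref{prop.dressing} for each $\mu$, and set $W_{h,\mu}=W+w$. For small $h$, both $\mathcal H_{h,\mu}$ and $D_t^2+W_{h,\mu}(ht)$ are bounded below by $E_-+1$, and their potentials vanish at infinity. Their eigenvalue equations are equivalent for every $E\in[E_-+1,0]$. So they have the same negative eigenvalues, all of which are simple.
\end{proof}

\section{Asymptotic analysis of the eigenvalues}\label{sec.eigenvalues}

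\subsection{Proof of Theorem~\ref{th.main}}
Apply Theorem~\ref{th.two} with $J=[0,\mu_0]$ and $\mu_0$ small. Let $\sum_j\mu^{2+j}V_{j,k}$ be the Taylor series of $W_k$ at $\mu=0$. The recursion defining $W_k$ involves neither $\alpha$ nor $\sigma$. With $(h,\mu)=(\eps^{1+\alpha},\eps^2)$ and $\cV_\eps=\mu^{-2}W_{h,\mu}$, we obtain \eqref{eq.exact} and \eqref{eq.expansion}. It remains to compute the first coefficients.

Since $\kappa=X+\O(\mu^2)$, we have $W_0=U+\O(\mu^4)$. The periodic ground state of $D_y^2+\mu q$ with mean $1$ is $u=1+\mu Q+\mu^2Q_2+\O(\mu^3)$, where $\partial_y^2Q_2=qQ-\moy{qQ}$. Therefore
\[U=\mu\moy{qu}=\mu^2V_0+\mu^3\moy{qQ^2}+\O(\mu^4),\]
which gives $V_{0,0}$ and $V_{1,0}$.

In Section~\ref{sec.conjugation}, the functions $\Phi_0-X$, $b_k$ and $W_k$ are $\O(\mu^2)$. Lemma~\ref{lem.homological} then gives $W_k=f_k|_{E=0}+\O(\mu^4)$. Using \eqref{eq.P} and \eqref{eq.liouville}, we find that, at $E=0$ and modulo $\O(\mu^4)$,
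\[W_1=(B_1)_{21},\qquad W_2=(B_2)_{21}+\tfrac12\partial_X\big(\Phi_0''-(B_1)_{22}\big).\]
At $E=0$, write $G_{11}=1+\mu g+\O(\mu^2)$. The first column of \eqref{eq.G} yields $(\partial_y+h\partial_X)^2g=q$. Thus $g=\sum_k(k+1)(-h\partial_X\partial_y^{-1})^kQ$, where $\partial_y^{-1}$ is the zero-mean primitive. Since $B_{21}=\mu^2\moy{qg}+\O(\mu^3)$, integrations by parts give
\begin{equation}\label{eq.V02}
V_{0,1}=-2\moy{Q\,\partial_X\partial_yQ}=V_1,\qquad\int_\R V_{0,2}=3\int_\R\moy{Q\,\partial_X^2Q}=-3\int_\R\moy{(\partial_XQ)^2}.
\end{equation}
The theorem is proved.\qed

\subsection{Application; proof of Proposition~\ref{prop.regimes}}
By Borel's lemma, there is a smooth map $(\mu,h)\mapsto\cV(\cdot;\mu,h)\in S^{-2\sigma}$ with Taylor series $\sum\mu^jh^kV_{j,k}$. Replacing $\cV_\eps$ by $\cV(\cdot;\eps^2,\eps^{1+\alpha})$ changes the eigenvalues by $\O(\eps^\infty)$. The operator $\LDR$ corresponds to $V_0+hV_1$ in place of $\cV$.

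\emph{Semiclassical regime.} The effective operator is unitarily equivalent to $\eps^2(\hbar^2D_X^2+\cV)$, with $\hbar=\eps^{\alpha-1}$ and $h=\mu\hbar$. For small $(\mu,h)$, $\cV$ has a unique global minimum, which is non-degenerate and depends smoothly on $(\mu,h)$. By the harmonic approximation \cite{Si83}, the $n$-th eigenvalue of $\hbar^2D_X^2+\cV$ has an expansion $\sum_le_{n,l}\hbar^l$. At the minimum point, $e_{n,0}=\cV$ and $e_{n,1}=(2n-1)\sqrt{\cV''/2}$, and each $e_{n,l}$ is a smooth function of finitely many derivatives of $\cV$. The quasimode and localization estimates behind this result are uniform in $(\mu,h)$. Expanding $e_{n,l}$ in $(\mu,h)$ proves the first assertion.

\emph{Critical regime.} Here $\hbar=1$ and $h=\mu=\eps^2$. The second assertion is regular perturbation theory for a simple isolated eigenvalue of $D_X^2+V_0$.

\emph{Weak coupling regime.} The effective operator is unitarily equivalent to $\eps^{2\alpha}(D_X^2+g\cV_\eps)$, with $g=\eps^{2-2\alpha}\to0$. If $\sigma>1$, it has at most $1+g\int|X\cV_\eps|<2$ negative eigenvalues \cite{Kl}. It has at least one because $\int\cV_\eps<0$.

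If $\sigma$ is arbitrary, the $V_{j,k}$ are Schwartz functions, and we may take $\cV$ with values in the Schwartz space. For $k\geq0$, let $m$ solve the Volterra equation
\[m(X)=1+g\int_X^\infty\frac{1-e^{-2k(s-X)}}{2k}\,\cV(s)m(s)\,\dx s.\]
Then $e^{-kX}m$ is the Jost solution. For $k>0$, the number $-k^2$ is an eigenvalue of $D_X^2+g\cV$ if and only if $2k+g\int\cV m=0$. The derivatives of the kernel in $k$ are bounded by powers of $s-X$. Hence $\int\cV m$ is smooth in $(k,g,\mu,h)$ up to $k=0$, and it equals $\int\cV$ at $g=0$. The implicit function theorem yields a root $k=g\mathcal K(g,\mu,h)$, with $\mathcal K$ smooth and $\mathcal K(0,\mu,h)=-\frac12\int\cV>0$. Thus $\lambda_1=-\eps^{4-2\alpha}\mathcal K^2+\O(\eps^\infty)$, which gives the expansion. The function $\mathcal K^{\mathsf{DR}}$ associated with $V_0+hV_1$ satisfies
\[\mathcal K-\mathcal K^{\mathsf{DR}}=-\frac\mu2\int_\R V_{1,0}-\frac{h^2}2\int_\R V_{0,2}+o(\mu+h^2),\]
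and we conclude with \eqref{eq.V02}.\qed

\subsection{Limited regularity; proof of Proposition~\ref{prop.rough}}
Let $(h,\mu)=(\eps^{1+\alpha},\eps^2)$. Define $\tilde q=\chi(hD_X)q$, where $\chi$ is a real even cutoff, equal to $1$ near $0$ and supported in $[-\frac12,\frac12]$. Then $\tilde q$ is bounded in $W^{\ell,\infty}$, and $\partial_X^j(q-\tilde q)=\O(h^{\ell-j})$ for $j=0,1$.

Consider the bounded functions with zero mean in $y$ whose Fourier transform in $X$ is supported in $[-1/h,1/h]$. On this space $\|\partial_y^{-1}\|\le\frac14$, and $\|h\partial_X\|\le1$ by Bernstein's inequality. So $\partial=\partial_y+h\partial_X$ has a uniformly bounded inverse there, given by a Neumann series. Set
\[p=\partial^{-1}\tilde q=\partial_yQ-h\partial_XQ+\O(h^2),\qquad\phi(t)=\big(\mu\partial^{-1}p-\mu^2\partial^{-2}(p^2-\moy{p^2})\big)(ht,t).\]
Then $\phi=\O(\mu)$ and $\phi'=\mu p+\O(\mu^2)$. With $\delta=\mu^3+\mu^2h^2+\mu h^\ell$, we get
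\[\mu q-\phi''-(\phi')^2=\mu(q-\tilde q)-\mu^2\moy{p^2}+\O(\mu^3)=\mu^2(V_0+hV_1)(ht)+\O(\delta).\]
The quadratic form of $\mathcal H_{h,\mu}$ at $e^\phi f$ equals
\[\int_\R e^{2\phi}\Big(|f'|^2+\big(\mu q-\phi''-(\phi')^2\big)|f|^2\Big)\dx t.\]
Compare the Rayleigh quotient of $\mathcal H_{h,\mu}$ at $e^\phi f$ with that of $D_t^2+\mu^2(V_0+hV_1)(ht)$ at $f$. They differ by $\O(\delta+\mu\|f'\|^2/\|f\|^2)$. If one of them is negative, then $\|f'\|^2\le C(\mu^2+\delta)\|f\|^2$, and the difference is $\O(\delta)$. By the min-max principle, the values $\lambda_n$ differ by $\O(\delta)$, uniformly in $n$. It remains to divide by $\eps^2$.\qed

\section{The semiclassical endpoint}\label{sec.endpoint}

\subsection{Single wells; proof of Theorem~\ref{th.endpoint}}
The first assertion is Theorem~\ref{th.two} with $J=\{1\}$, and the last one was observed after \eqref{eq.a}. The single-well case rests on the following property of periodic operators.

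\begin{lemma}\label{lem.herglotz}
For a fixed periodic potential, $a(E)=\sum_{n\geq0}a_n(E-E_0)^n$ for $|E-E_0|<E_1-E_0$, with $a_n\ge0$ for all $n$.
\end{lemma}

\begin{proof}
For $\zeta$ in the upper half-plane $\C_+$, the point $E_0+\zeta^2$ lies outside the spectrum, so $\Delta(E_0+\zeta^2)\notin[-2,2]$. The map $2\cos:\C_+\to\C\setminus[-2,2]$ is a covering. Hence there is a holomorphic function $k:\C_+\to\C_+$ with $2\cos k(\zeta)=\Delta(E_0+\zeta^2)$, which maps the positive imaginary axis into itself. On that axis $k(\zeta)=\zeta a(E_0+\zeta^2)$. Therefore $k$ extends analytically, with real values, across $(-\zeta_1,\zeta_1)$, where $\zeta_1^2=E_1-E_0$. Its Nevanlinna representation reads
\[k(\zeta)=c\zeta+\int_{|\tau|\ge\zeta_1}\Big(\frac1{\tau-\zeta}-\frac1\tau\Big)\dx\pi(\tau),\]
with $c\ge0$ and a non-negative measure $\dx\pi$. The Taylor series of $k$ thus converges for $|\zeta|<\zeta_1$, and its odd coefficients, which are the $a_n$, are non-negative.
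\end{proof}

By \eqref{eq.monomial} and Lemma~\ref{lem.herglotz}, the function $u\mapsto\Lambda_{3/2}[a(s,\cdot)](u,U(s))$ is non-decreasing on $[U(s),0]$. Differentiating \eqref{eq.kappa} gives
\[\kappa'(X)=a(X,U(X))+U'(X)\int_0^X\partial_u\Lambda_{3/2}[a(s,\cdot)](U(X),U(s))\,\dx s.\]
If $XU'(X)\ge0$ everywhere, then $U(s)\le U(X)\le0$ for $s$ between $0$ and $X$. The second term is then non-negative, and $\kappa'>0$.\qed

\subsection{The threshold; proof of Proposition~\ref{prop.threshold}}
Assume first that $E_1(p)>0$. By concavity, $E_1(\theta p)>0$ for $\theta\in[0,1]$. The function $\theta\mapsto E_0(\theta p)$ is concave and has zero derivative at $0$, so it is non-increasing on $[0,1]$. Hence $U=E_0(\chi p)$ satisfies $XU'\ge0$, and Theorem~\ref{th.endpoint} applies.

For the second assertion, fix $E'<E''<0$ in the first gap, and let $m=\|p\|_{L^\infty}$, so that $E'>-m$. Choose an admissible $\chi$ equal to $1$ on $[-L,L]$ and supported in $[-L-1,L+1]$. Suppose that a family $W_h\to W_0$ as in the statement exists. Weyl's law for $h^2D_X^2+W_0$ and the min-max principle give, for $E<0$,
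\[h\,\#\{n:\lambda_n(\Lsc)<E\}\longrightarrow\mathcal N(E):=\frac1\pi\int_\R(E-W_0)_+^{1/2}\,\dx X.\]
Since $\Lsc\ge-m$, we have $W_0\ge-m$. It follows that $\mathcal N(E)/\sqrt{E+m}$ is non-decreasing on $(-m,0)$.

On the other hand, apply Dirichlet--Neumann bracketing to $\Lsc$ at the points $\pm L$ and $\pm(L+1)$. The integrated density of states of $D_y^2+p$ equals $1$ in the first gap, so the central interval contributes $2L/h+o(1/h)$ eigenvalues. Each transition interval contributes at most $1+\sqrt m/(\pi h)$, and the two half-lines contribute none. Thus $\mathcal N(E')\geq2L$ and $\mathcal N(E'')\le2L+2\sqrt m/\pi$. We obtain
\[\frac{2L}{\sqrt{E'+m}}\le\frac{2L+2\sqrt m/\pi}{\sqrt{E''+m}},\]
which is false when $L$ is large enough.\qed

\end{document}
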